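# Spinning AdS₄ Loop Diagrams: Closed Forms and Higher-Spin Masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate in closed form the one-loop bubble diagram for a gauge field of any spin $s$ on AdS₄, with massless fields of any spins $s_1+s_2\le s$ in the loop. The result holds for general cubic couplings and both scalar boundary conditions, uses the full propagators, and contains no spectral integral. We then show that the Ward identity turns the on-shell self-energy into a boundary flux, to which only these finitely many bubbles contribute. Assuming this identity, and that tadpoles may be treated as sums of local terms, the one-loop anomalous dimension is a finite sum of squares of cubic couplings. In the type A higher-spin theory it vanishes for the $\Delta=1$ boundary condition and equals that of the critical $O(N)$ model for $\Delta=2$. In the parity-breaking theory it equals that of the Chern–Simons vector models, for every spin and coupling.

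## 1 Introduction

Loop diagrams on AdS compute $1/N$ corrections in a dual CFT. With scalars in the loop they are now well understood: the bubble is known for arbitrary masses and dimension [2], and also with vector currents at the vertices [3]. With gauge fields in the loop there are results at low spin, for example in Yang–Mills theory [4]. For arbitrary spin, Giombi, Sleight and Taronna [1] developed a spectral method. It reduces the bubble with one scalar line and the transverse traceless part of one spinning line to a double spectral integral.

Their main application was the minimal type A higher-spin theory on AdS₄. This is conjectured to be dual to the free $O(N)$ model when the bulk scalar has $\Delta=1$, and to the critical model when it has $\Delta=2$ [5]. In the critical model the currents have anomalous dimensions [6]

$$
\gamma_s=\frac{16(s-2)}{3\pi^2N(2s-1)} . \tag{1.1}
$$

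The difference of bubbles for the two boundary conditions, summed over the internal spin, was found in [1] to grow with $s$ and not to give (1.1). It was left open whether (1.1) can be obtained by evaluating diagrams one at a time and summing afterwards. The case $\Delta=1$ was also left open. The analogous question for the parity-breaking theory was raised in [7].

The aim of this work is to evaluate these loops exactly on AdS₄ and to answer these questions, under two assumptions stated in §1.1. We introduce the method in §2 with scalars in the loop. In §3 we allow both internal lines to have spin and obtain the two general results:

- the closed form (3.9) of the bubble for all $s_1+s_2\le s$, which does not rely on the assumptions;
- the formula (3.13) for the one-loop anomalous dimension of a spin-$s$ gauge field, with arbitrary cubic couplings.

In §4 we apply them to higher-spin gauge theories.

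The boundary values with which we compare are known, most directly from the non-conservation of the currents [7, 8]. The bulk mechanism is also known. A gauge field on AdS can acquire a mass from a two-particle Goldstone mode, as was computed for spins 1 and 2 in [9] and proposed for higher spins in [10]. Its general relation to current non-conservation is discussed in [11], and our flux argument is a form of this mechanism. Earlier higher-spin calculations considered a single vertex with an undetermined coupling [12], or mapped the difference of boundary conditions onto boundary perturbation theory [13]. To our knowledge, (3.9), (3.13) and the resulting bulk computation of the spectrum are new.

### 1.1 General approach

We use the metric $ds^2=(dz^2+d\vec x^{\,2})/z^2$ and orthonormal components. The quadratic effective action of a spin-$s$ Fronsdal field, $s\geq1$, is

$$
\Gamma=\tfrac12\int\varphi\,\mathcal F\varphi-\tfrac12\iint\varphi\,\Pi\,\varphi , \tag{1.2}
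$$

where $\mathcal F$ is the free kinetic operator and $\Pi$ is the sum of one-loop diagrams.

Let $\epsilon$ be a null vector along the boundary with $\epsilon\cdot\epsilon^*=1$. The mode $\varphi_t=z^{3/2+t}\epsilon^{\otimes s}$ is a bulk-to-boundary propagator with its source at infinity. Translations, rotations and dilatations force $\Pi\varphi_t=B(t)\varphi_t$. Thus $B$ is the spin-$s$ spectral function of $\Pi$, with $t=i\nu$. Since $\mathcal F\varphi_t=[(s-\frac12)^2-t^2]\varphi_t$,

$$
\gamma_s=-\frac{B(s-\frac12)}{2s-1}. \tag{1.3}
$$

We pass to a *flat frame* by writing the field as $z^{2-s}h$ and a traceless current as $z^{s+2}J$. Their coupling is then $\int d^4x\,h\cdot J$, and the bubble is

$$
B(t)=\int_0^\infty du\,u^{s-\frac12+t}K(1,u),\qquad K(z,z')=\int d^3x'\,\langle J(z,\vec x;\epsilon^*)\,J(z',\vec x';\epsilon)\rangle . \tag{1.4}
$$

The kernel $K$ is symmetric and homogeneous of degree $-2s-1$, so $B$ is even. The loop has become a Mellin transform at zero boundary momentum.

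By evenness, (1.3) can be evaluated on the mode $t=\frac12-s$. This mode is pure gauge:

$$
\varphi_\star=z^{2-s}\epsilon^{\otimes s}=\delta_\xi\varphi,\qquad \xi=z^{1-s}(\epsilon\cdot\vec x)\,\epsilon^{\otimes(s-1)} . \tag{1.5}
$$

This lets gauge invariance take the place of the quartic couplings. We work in de Donder gauge and make two assumptions.

**(A)** The regularised theory obeys the one-loop Ward (Slavnov–Taylor) identity. For compactly supported $\eta$,

$$
\Pi\,\delta_\eta\varphi=-\mathcal F M\eta , \tag{1.6}
$$

where $M$ is the one-loop correction to the gauge transformation.

**(B)** Tadpole diagrams and counterterms are sums of local terms. Infinite sums, over spins or over derivatives, may be performed after the integrations over AdS.

Both are standard in a local, non-anomalous gauge theory with finitely many fields. In higher-spin gravity, (B) is the diagram-by-diagram prescription whose validity was asked about in [1]. We return to it in §4.4.

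### 1.2 Notation, conventions and spinors

Tensors are encoded as polynomials in two independent spinors $y,\bar y$, through the null vector

$$
v^1=\tfrac12(y_1\bar y_1-y_2\bar y_2),\quad v^2=\tfrac1{2i}(y_1\bar y_1+y_2\bar y_2),\quad v^3=\tfrac12(y_1\bar y_2+y_2\bar y_1),\quad v^z=\tfrac i2(y_1\bar y_2-y_2\bar y_1). \tag{1.7}
$$

The exchange $y\leftrightarrow\bar y$ reverses $v^z$. We set $\epsilon=v(y,y)$, so that $|y_1|^2+|y_2|^2=\sqrt2$.

Let $E_\lambda$ be the space of polynomials of degree $s+\lambda$ in $y$ and $s-\lambda$ in $\bar y$. Symmetric traceless tensors lie in $E_0$. The value at $\bar y=y$ is the *top component*, which has spin $s$ under boundary rotations.

A massless field of integer spin $s_i$ has chiral Weyl tensors of helicities $\lambda=\pm s_i$. The conformally coupled scalar has the single value $\lambda=0$. After division by $z^{|\lambda|+1}$ these fields obey the flat-space massless equations. We collect their derivatives in

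$$
C_\lambda(x;y,\bar y)=\sum_{n\ge0}\frac{(v\cdot\partial)^n\,C_\lambda(x)}{n!\,(n+2|\lambda|)!}, \tag{1.8}
$$

where $C_\lambda(x)$ has degree $2|\lambda|$ in $y$ for $\lambda>0$ and in $\bar y$ for $\lambda<0$. Writing $v\cdot\partial=y^\alpha\bar y^{\dot\alpha}\partial_{\alpha\dot\alpha}$, the field equations become $\partial_{\alpha\dot\alpha}C=\partial^2C/\partial y^\alpha\partial\bar y^{\dot\alpha}$.

The boundary conditions are reflections:

$$
C_{-\lambda}(z,\vec x;y,\bar y)=\rho\;C_\lambda(-z,\vec x;\bar y,y). \tag{1.9}
$$

For gauge fields we take the standard condition $\rho=1$, for which both chiral halves reduce to the boundary current at $z=0$. For the scalar, $\rho=+1$ gives $\Delta=1$ and $\rho=-1$ gives $\Delta=2$. At separated points, the propagator of $C$ is the flat propagator (*direct*) plus $\rho$ times its reflection (*image*). Parity acts by $(\vec x,y,\bar y,\lambda)\to(-\vec x,i\bar y,iy,-\lambda)$.

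## 2 Scalar diagrams

We begin with two scalars in the loop, coupled to $h$ through their traceless conserved current. At zero total boundary momentum the vertex is $g(\epsilon\cdot\vec p\,)^s$. The propagators are $(e^{-p|z-z'|}+\rho_ie^{-p(z+z')})/2p$.

Let $(a,b)$ be the components of $y$ in a frame whose third axis is along $\vec p$, so that $\epsilon\cdot\vec p=p\,ab$. As the direction of $\vec p$ varies, $|a|^2/\sqrt2$ is uniformly distributed on $[0,1]$. This gives the only momentum integral we shall need:

$$
\int\frac{d^3p\;p^{2s}}{(2\pi)^3\,4p^2}\,\big|a^{s+\mu}b^{s-\mu}\big|^2e^{-2pu}=\frac{\kappa_\mu}{u^{2s+1}},\qquad \kappa_\mu=\frac{(s+\mu)!\,(s-\mu)!}{2^{s+4}\pi^2(2s+1)} . \tag{2.1}
$$

With $\sigma=\frac12$ for identical fields and $\sigma=1$ otherwise,

$$
K=\sigma g^2\kappa_0\left[\frac1{|z-z'|^{2s+1}}+\frac{\rho_1\rho_2}{(z+z')^{2s+1}}+\frac{\rho_1+\rho_2}{\max(z,z')^{2s+1}}\right]. \tag{2.2}
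$$

These are the direct, image and mixed terms. Define

$$
Q_\lambda(t)=\prod_{k=1}^{|\lambda|}\big[t^2-(k-\tfrac12)^2\big]. \tag{2.3}
$$

The three functions in (2.2) have Mellin transforms

$$
\begin{aligned}
D_s(t)&=-\frac{Q_s(t)}{(2s)!}\big[\psi(s+\tfrac12+t)+\psi(s+\tfrac12-t)\big],\\
I_s(t)&=\frac{\Gamma(s+\frac12+t)\,\Gamma(s+\frac12-t)}{(2s)!},\qquad\qquad \frac{2s+1}{(s+\frac12)^2-t^2},
\end{aligned} \tag{2.4}
$$

respectively. The first is UV divergent and is given up to a polynomial. It follows by expanding $\int_0^1du\,u^{s-1/2+t}(1-u)^{-2s-1+e}$ around $e=0$ and adding the term with $t\to-t$.

As a check, take the type A coupling (4.1), for which $g^2\kappa_0=16s^2/\pi^2N(2s+1)$. Only the mixed term depends on the boundary condition. By (1.3), the bubble for $\Delta=2$ minus that for $\Delta=1$ contributes

$$
\frac{16s}{\pi^2N(2s-1)} \tag{2.5}
$$

to $\gamma_s$, in agreement with the $s-(00)-s$ result of [1]. This does not vanish for the graviton, so it cannot by itself be a mass. We shall see that the Ward identity requires local terms which cancel it for every $s$.

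## 3 Spinning diagrams

We now fix internal spins with $s_1+s_2\le s$. Throughout,

$$
\lambda_i=\pm s_i,\qquad \lambda=\lambda_1+\lambda_2,\qquad\mu=\lambda_1-\lambda_2 ,
$$

and $\lambda_i=0$ is counted once for a scalar.

### 3.1 Cubic couplings

The bilinears

$$
\hat J_{\lambda_1\lambda_2}=\frac{(s+\lambda)!(s-\lambda)!(s+\mu)!(s-\mu)!}{(2s)!}\,\Big[C_{\lambda_1}(x;y,\bar y)\,C_{\lambda_2}(x;y,-\bar y)\Big]_{\text{degree }2s} \tag{3.1}
$$

take values in $E_\lambda$. They are conserved conformal primaries of dimension $s+2$ in flat space [14]. Hence $z^{s+2}\hat J$ is covariant and conserved on AdS₄.

To obtain a symmetric tensor we apply curls, as in [15]. For $\lambda>0$, let $L:E_\lambda\to E_{\lambda-1}$ be the covariant first-order operator that trades one $y$ for one $\bar y$. We normalise its flat version $L_0$ so that the $z$-derivative term is $(s+\lambda)^{-1}\bar y\cdot\partial_y\,\partial_z$. For $\lambda<0$ the roles of $y$ and $\bar y$ are exchanged.

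The curl preserves conservation. Indeed, omitting the normalisation of $L$, the symbol of $[\mathrm{div},L]$ is proportional to $k^2\varepsilon^{\alpha\beta}\partial_\alpha\partial_\beta=0$. The commutator is therefore a curvature term. It maps between inequivalent $SO(4)$ representations, so it vanishes by Schur's lemma.

The curl on $E_\lambda$ is conformally covariant with weight $|\lambda|+1$ [16], which means $L=z^{|\lambda|+2}L_0\,z^{-|\lambda|-1}$. In the flat frame, $|\lambda|$ curls thus act on $\hat J$ as

$$
\mathcal D_\lambda=z^{-s-1}\,(z^2L_0)^{|\lambda|}\,z^{s+1-|\lambda|}. \tag{3.2}
$$

We obtain a traceless conserved current and a gauge-invariant vertex:

$$
S_3=\sigma\int d^4x\;h\cdot J,\qquad J=\sum_{\lambda_1,\lambda_2}G_{\lambda_1\lambda_2}\,\mathcal D_\lambda\hat J_{\lambda_1\lambda_2}. \tag{3.3}
$$

These vertices have $s+s_1+s_2$ or $s+|s_1-s_2|$ derivatives. They exhaust the parity-even and parity-odd covariant vertices of four-dimensional flat space with $s\ge s_1+s_2$ [17]. The leading term of any AdS vertex is a flat vertex. By induction on the number of derivatives, (3.3) is therefore the general vertex for these spins, up to local field redefinitions.

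The internal fields enter (3.3) only through Weyl tensors, so the bubble is independent of their gauge. For a parity-even vertex with parity-even scalars, $G_{\lambda_1\lambda_2}=G_{-\lambda_1,-\lambda_2}$.

On top components at zero boundary momentum $L_0$ acts as $\partial_z$, and so

$$
\mathcal D_\lambda z^m=(m+s)(m+s-1)\cdots(m+s+1-|\lambda|)\,z^m . \tag{3.4}
$$

### 3.2 $s-(s_1s_2)-s$ bubble

Regard $z$ as Euclidean time and take $z>z'$. A direct propagator is a sum over particles with measure $d^3p/(2\pi)^32p$, with a growing wave at $z'$ and a decaying wave at $z$. The image term adds the reflection (1.9) of the wave at $z'$.

Let $(\bar a,\bar b)$ be the components of $\bar y$ in the frame of §2. By (1.7), $v\cdot\partial$ equals $ip\,a\bar b$ on $e^{i\vec p\cdot\vec x+pz}$ and $-ip\,b\bar a$ on $e^{-i\vec p\cdot\vec x+pz}$. With $k^2=ip$, the growing waves of the two particles are therefore

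$$
e^{i\vec p\cdot\vec x+pz}\Big[e^{k(w_1a+\bar b/w_1)}\Big]_{w_1^{2\lambda_1}},\qquad e^{-i\vec p\cdot\vec x+pz}\Big[e^{k(w_2b-\bar a/w_2)}\Big]_{w_2^{2\lambda_2}} , \tag{3.5}
$$

where the brackets extract the indicated coefficients. We normalise the $C_\lambda$ so that these describe unit-normalised particles.

Insert the waves in (3.1) and set $\bar y=y$. Their spinor dependence becomes

$$
\exp\big[k(1+w_1w_2)(a/w_2+b/w_1)\big].
$$

At degree $2s$, the coefficient of $w_1^{2\lambda_1}w_2^{2\lambda_2}$ is

$$
\frac{(ip)^s}{(2s)!}\binom{2s}{s+\lambda}\binom{2s}{s+\mu}a^{s+\mu}b^{s-\mu}.
$$

The prefactor in (3.1) cancels the factorials.

Reflecting either wave reverses its helicity and sends $e^{pz}\to\rho_ie^{-pz}$. For the first wave the spinor dependence at $\bar y=y$ is unchanged. For the second, the exponent changes sign, which has no effect because each helicity component has even degree. The amplitude at the lower point is thus

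$$
\begin{aligned}
(ip)^sa^{s+\mu}b^{s-\mu}\Big[&G_{\lambda_1\lambda_2}\mathcal D_\lambda e^{2pz'}+\rho_1\rho_2\,G_{-\lambda_1,-\lambda_2}\mathcal D_\lambda e^{-2pz'}\\
&+\big(\rho_2G_{\lambda_1,-\lambda_2}+\rho_1G_{-\lambda_1,\lambda_2}\big)\mathcal D_\mu1\Big].
\end{aligned} \tag{3.6}
$$

The amplitude at the upper point is a multiple of $\mathcal D_\lambda e^{-2pz}$. The multiple is fixed by the flat limit, in which $\mathcal D_\lambda\to z^{|\lambda|}\partial_z^{|\lambda|}$ and the amplitudes to create and to annihilate a pair are complex conjugates. It is $(-1)^\lambda$ times the conjugate of $(ip)^sa^{s+\mu}b^{s-\mu}G_{\lambda_1\lambda_2}$.

Write $G=G_{\lambda_1\lambda_2}$ and $G_-=G_{-\lambda_1,-\lambda_2}$. Using (2.1) and (3.4), we find for $z>z'$

$$
K=\sigma\sum_{\lambda_1,\lambda_2}\kappa_\mu(-1)^\lambda\,\mathcal D_\lambda\mathcal D'_\lambda\left[\frac{|G|^2}{(z-z')^{2s+1}}+\frac{\rho_1\rho_2\,\mathrm{Re}(G^*G_-)}{(z+z')^{2s+1}}\right]+\frac{\sigma X}{z^{2s+1}} , \tag{3.7}
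$$

where $\mathcal D'$ acts on $z'$ and

$$
X=\frac{(s+s_1+s_2)!\,(s+|s_1-s_2|)!}{2^{s+4}\pi^2(2s+1)}\sum_{\lambda_1,\lambda_2}G^*_{\lambda_1\lambda_2}\big(\rho_2G_{\lambda_1,-\lambda_2}+\rho_1G_{-\lambda_1,\lambda_2}\big). \tag{3.8}
$$

In the mixed term we used $\mathcal D_\mu1=s!/(s-|\mu|)!$ and $(-1)^\lambda\mathcal D_\lambda z^{-2s-1}=z^{-2s-1}(s+|\lambda|)!/s!$.

Under the Mellin transform (1.4), $\mathcal D'$ is evaluated at $m=-s-\frac12-t$ and $\mathcal D$ at $m=-s-\frac12+t$. By (3.4), $(-1)^\lambda\mathcal D_\lambda\mathcal D'_\lambda$ becomes $Q_\lambda(t)$. Terms supported at $z=z'$ give polynomials in $t$. Hence

$$
\boxed{\;B(t)=\sigma\sum_{\lambda_1,\lambda_2}\kappa_\mu Q_\lambda(t)\Big[|G|^2D_s(t)+\rho_1\rho_2\,\mathrm{Re}(G^*G_-)\,I_s(t)\Big]+\frac{\sigma(2s+1)X}{(s+\frac12)^2-t^2}+P(t^2)\;} \tag{3.9}
$$

The polynomial $P$ collects the local terms. It depends on the regularisation and on the off-shell form of the vertex.

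#### Pole structure

The poles lie at the two-particle dimensions $t+\frac32=s+2+m$, with $m\ge0$. For $m\geq1$ their weights are positive multiples of

$$
\sum_{\lambda_1,\lambda_2}\kappa_\mu\,Q_\lambda(s+m+\tfrac12)\,\big|G+(-1)^m\rho_1\rho_2G_-\big|^2,
$$

as unitarity requires.

The pole at $m=0$ checks the mixed term. For $s_1,s_2>0$, the prefactor in (3.8) is the geometric mean of $\kappa_\mu Q_\lambda(s+\frac12)$ for equal and for opposite helicities. The weight is then a perfect square, as it must be for the single twist-two double-trace operator of spin $s$. For $s_2=0<s_1$ the weight is proportional to $1+\rho_2$. It vanishes for $\Delta=2$, where no such operator exists.

### 3.3 Tadpoles and the Ward identity

We now include all one-loop diagrams, with no restriction on the internal spins.

Fix the point $x=(1,\vec0\,)$. Let $\chi_R$ equal 1 within geodesic distance $R$ of $x$ and 0 beyond $R+1$, with gradient bounded uniformly in $R$. For a single diagram $W$, equation (1.5) gives

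$$
W\varphi_\star=W\,\delta_{\chi_R\xi}\varphi+W\,\delta_{(1-\chi_R)\xi}\varphi . \tag{3.10}
$$

Define the *flux* $\Phi[W]$ as the $R\to\infty$ limit of the last term at $x$, contracted with $\epsilon^{*\otimes s}$. It involves only separated points, so it does not depend on the UV regularisation. Local terms have no flux.

**Rapidly decaying diagrams have no flux.** Let $\zeta=(1+z'^2+\vec x'^2)/2z'$, and suppose $|W|\lesssim\zeta^{-\alpha}$ at large separation. The last term in (3.10) is bounded by the tail of

$$
\int\frac{dz'\,d^3x'}{z'^4}\;\zeta^{-\alpha}\,z'^{\,1-s}\,(z'+|\vec x'|).
$$

This converges for $\alpha>s+2$, and then $\Phi[W]=0$.

In de Donder gauge a spin-$s'$ propagator falls at least as fast as $\zeta^{-s'-1}$ [12]. The same bound holds for the scalar, with $s'=0$. The ghost propagator falls as $\zeta^{-s'-2}$. Covariant derivatives do not lower these rates. Every bubble with $s_1+s_2>s$ therefore has $\alpha\ge s+3$ and no flux, whatever its vertices. This covers all bubbles built from non-abelian vertices.

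Ghost loops and the kernel $M$ require a vertex that is not invariant under the gauge transformation of an internal line. By §3.1, no such vertex occurs for $s_1+s_2\le s$. So these kernels also decay with $\alpha>s+2$.

**The first term in (3.10) drops out of the total.** By (A) and (B), its sum over diagrams tends to $-\mathcal FM\xi$. The integral $M\xi$ converges by the estimate just given.

A boundary translation changes $\xi$ by a Killing tensor. The traceless Killing tensors form the two-row representation $[s-1,s-1]$ of $SO(4,1)$. Its restriction to $SO(4)$ contains no symmetric traceless tensor of rank $s$ or $s-2$. The invariant map $M$ must therefore annihilate it.

It follows that $M\xi$ is translation invariant. Rotations and scaling then make it a multiple of $\varphi_\star$, which $\mathcal F$ annihilates. We conclude that

$$
B_{\rm total}(s-\tfrac12)=\sum_{\text{bubbles with }s_1+s_2\le s}\Phi . \tag{3.11}
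$$

### 3.4 Boundary flux

It remains to compute the flux of the bubble of §3.2. We work in the flat frame, where $\varphi_\star$ is the constant $\epsilon^{\otimes s}$ and $\xi=(\epsilon\cdot\vec x')\,\epsilon^{\otimes(s-1)}$.

The direct, image and mixed parts of $\langle J(x)J(x')\rangle$ are separately traceless and conserved at $x'\neq x$. They are regular at $z'=0$, and they decay as $|x'|^{-2s-4}$ because $\hat J$ is primary. There are thus no surface terms at $|x'|=\infty$.

**Image part.** This is smooth for $z'>0$, so the first term in (3.10) vanishes by conservation. Its flux is the convergent integral (1.4) at $t=\frac12-s$. Note that $I_s(\frac12-s)=1/2s$.

**Direct part.** The operator $\mathcal D'_\lambda$ is polynomial in $z'$, so this part extends to a smooth conserved current on $z'<0$. Its integral against $\partial\big((1-\chi_R)\xi\big)$ over all of $\mathbb R^4$ vanishes. Its flux is therefore $-\int_{-\infty}^0dz'\,K_{\rm direct}(1,z')$. Since $\mathcal D'_\lambda$ is unchanged by $z'\to-z'$, this is minus the integral that occurred for the image part.

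**Mixed part.** Integration by parts expresses the flux through the component $J_{z\epsilon\cdots\epsilon}(x')$ at $z'=0$. We show in §A that this component vanishes. In particular, the term (2.5) carries no flux.

Adding the three parts gives

$$
\Phi=\frac{\sigma}{2s}\sum_{\lambda_1,\lambda_2}\kappa_\mu\,Q_\lambda(s-\tfrac12)\Big[-|G|^2+\rho_1\rho_2\,\mathrm{Re}(G^*G_-)\Big]. \tag{3.12}
$$

Now $Q_\lambda(s-\frac12)=\Gamma(s+|\lambda|)/\Gamma(s-|\lambda|)$. We symmetrise under $\lambda_i\to-\lambda_i$ and use (1.3) and (3.11):

$$
\boxed{\;\gamma_s=\sum_{\substack{\text{pairs of fields}\\ s_1+s_2\le s}}\frac{\sigma}{4s(2s-1)}\sum_{\lambda_1,\lambda_2}\kappa_\mu\,\frac{\Gamma(s+|\lambda|)}{\Gamma(s-|\lambda|)}\,\big|G_{\lambda_1\lambda_2}-\rho_1\rho_2\,G_{-\lambda_1,-\lambda_2}\big|^2\;} \tag{3.13}
$$

Pairs are unordered, and terms with $|\lambda|=s$ vanish. The result is finite and non-negative, in agreement with the unitarity bound.

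## 4 Applications

### 4.1 Type A higher-spin gauge theory

The minimal type A theory contains a parity-even scalar and one gauge field of each even spin. Its cubic vertices were obtained in [18] from the three-point functions of the free $O(N)$ model. On AdS₄, with canonical kinetic terms, the highest-derivative term is

$$
g\,(\epsilon\cdot p_1)^s(e_1\cdot p_2)^{s_1}(e_2\cdot q)^{s_2},\qquad g^2=\frac{2^{8+s+s_1+s_2}}{N\,\Gamma(s+s_1+s_2)^2}. \tag{4.1}
$$

Here $(q,\epsilon)$, $(p_1,e_1)$ and $(p_2,e_2)$ are the momenta and polarisations of the three legs.

To find $G_{s_1s_2}$ it suffices to compare flat limits. On shell, (4.1) equals $\pm g(\epsilon\cdot p_1)^{s-s_1-s_2}f_1^{s_1}f_2^{s_2}$, with

$$
f_i=(\epsilon\cdot p_i)(e_i\cdot q)-(q\cdot p_i)(\epsilon\cdot e_i).
$$

This form is gauge invariant in legs 1 and 2 for any $q$, so we can evaluate it in the rest frame of the pair. There $e_i\cdot q=0$ and $|q\cdot p_i|=2p^2$. For equal helicities, $\epsilon\cdot e_1=a^2/\sqrt2$ and $\epsilon\cdot e_2=b^2/\sqrt2$ up to phases.

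The amplitude is thus $g\,2^{\lambda/2}p^{s+\lambda}a^{s+\mu}b^{s-\mu}$, with $\lambda=s_1+s_2$. The leading term of (3.6) is $G_{s_1s_2}(2p)^\lambda p^sa^{s+\mu}b^{s-\mu}$. Therefore

$$
|G_{s_1s_2}|^2=\frac{2^{s+8}}{N\,\Gamma(s+s_1+s_2)^2}. \tag{4.2}
$$

The opposite-helicity couplings will not be needed. Parity gives $G_{\lambda_1\lambda_2}=G_{-\lambda_1,-\lambda_2}$ for all helicities.

**The $\Delta=1$ boundary condition.** Every $\rho_i$ equals 1, so every term of (3.13) vanishes:

$$
\gamma_s=0 . \tag{4.3}
$$

**The $\Delta=2$ boundary condition.** Now $\rho_1\rho_2=-1$ exactly when one line is the scalar and the other has spin $s'>0$. The two helicities $\pm s'$ together contribute

$$
\gamma_{s,s'}=\frac{2\kappa_{s'}|G_{s'0}|^2}{s(2s-1)}\,\frac{\Gamma(s+s')}{\Gamma(s-s')}=\frac{32\,(s^2-s'^2)}{\pi^2N\,s\,(4s^2-1)},\qquad 0<s'<s . \tag{4.4}
$$

The sum of $s^2-s'^2$ over $s'=2,4,\dots,s-2$ is $s(s-2)(2s+1)/6$. Hence

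$$
\gamma_s=\frac{16(s-2)}{3\pi^2N(2s-1)} . \tag{4.5}
$$

### 4.2 Parity-breaking theory

We next consider the theory with all integer spins. Its couplings are non-zero when $s+s_1+s_2$ is even, and $N$ in (4.1) counts real boundary components.

The parity-breaking phase $\theta$ enters the current interactions of Vasiliev's equations as a duality rotation of each Weyl tensor [15]. We take the cubic couplings accordingly to be

$$
G_{\lambda_1\lambda_2}=e^{i\theta(\operatorname{sgn}\lambda_1+\operatorname{sgn}\lambda_2)}\,G^{\text{type A}}_{\lambda_1\lambda_2},\qquad\operatorname{sgn}0=0 . \tag{4.6}
$$

Opposite helicities and pairs of scalars again give zero in (3.13). A pair $(s',0)$ gives (4.4) multiplied by $\sin^2\theta$ for $\Delta=1$, and by $\cos^2\theta$ for $\Delta=2$. Two gauge fields with $s_1+s_2<s$ give

$$
\frac{32\,\sigma\sin^22\theta}{\pi^2N\,s\,(4s^2-1)}\;\frac{(s+s_1-s_2)!\,(s-s_1+s_2)!}{(s+s_1+s_2-1)!\,(s-s_1-s_2-1)!}. \tag{4.7}
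$$

For odd $s$, the sum of $s^2-s'^2$ over $s'=1,3,\dots,s-2$ is $s(s^2-1)/3$. The sum of (4.7) is evaluated in §B. The total for $\Delta=1$ is

$$
\gamma_s=\frac1N\Big[a_s\sin^2\theta+\tfrac14b_s\sin^22\theta\Big], \tag{4.8}
$$

and for $\Delta=2$ one replaces $\sin^2\theta$ by $\cos^2\theta$. The coefficients are

$$
a_s=\begin{cases}\dfrac{16(s-2)}{3\pi^2(2s-1)},&s\text{ even},\\[3mm]\dfrac{32(s^2-1)}{3\pi^2(4s^2-1)},&s\text{ odd},\end{cases}\qquad\qquad b_s=\frac2{3\pi^2}\big(3\mathcal H_s+R_s\big), \tag{4.9}
$$

where $\mathcal H_s=\sum_{n=1}^s(n-\frac12)^{-1}$ and

$$
R_s=\begin{cases}\dfrac{-38s^4+24s^3+34s^2-24s-32}{(s^2-1)(4s^2-1)},&s\text{ even},\\[3mm]\dfrac{20-38s^2}{4s^2-1},&s\text{ odd}.\end{cases} \tag{4.10}
$$

### 4.3 Comparison with dual CFT

Equations (4.3) and (4.5) are the values in the free and critical $O(N)$ models. Equations (4.8)–(4.10) coincide with eqs. (1.3)–(1.6) and (1.10) of [7] for the regular and critical $U(N)$ Chern–Simons vector models, with $N=\tilde N$ and $\tan\theta=\tilde\lambda$ in the notation of that paper.

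No boundary anomalous dimension was used as input. The spin dependence, including the harmonic sum responsible for the $\log s$ growth, comes from the cubic couplings and the loop integral.

### 4.4 Discussion

#### Sum over spin

The on-shell value of an individual bubble contains both terms of (3.10). The first depends on the off-shell form of the vertex and on which parts of the propagator are retained. The quantities summed in [1] include this term, so their sum need not equal $\gamma_s$.

As anticipated there, tadpole diagrams are needed. Their on-shell effect is, however, fixed by the Ward identity: they remove the first term of (3.10). What remains is a finite sum over internal spins, performed after the integrations.

#### Scope

The bubble (3.9) and its flux (3.12) follow from the cubic vertices alone. The identification of the total flux with $\gamma_s$ uses (A) and (B), which we have not derived from a complete quantum action.

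Assumption (B) is substantive, because the quartic vertex of the type A theory is non-local [19]. A non-local tadpole could in principle carry a flux of its own. Given (A) and the duality, the agreement in §4.3 means that any such additional fluxes sum to zero for every $s$ and $\theta$.

The Ward identity fixes the local terms only at $t^2=(s-\frac12)^2$. The corrections to $C_T$ and $C_J$, and the anomalous dimension of the scalar, therefore still require the quartic couplings.

## A The mixed contraction at the boundary

Let $Y=x-x'$. Up to normalisation, the direct propagator $\langle C_\lambda(x;y,\bar y)\,C_{-\lambda}(x';y',\bar y')\rangle$ is the coefficient of $w^{2\lambda}$ in

$$
\frac1{Y^2}\exp\left[-\frac{2\,Y\cdot v(y-y'/w,\;\bar y+w\bar y')}{Y^2}\right]. \tag{A.1}
$$

To see this, note that (A.1) is the series (1.8) for the scalar $1/Y^2$, evaluated on shifted spinors. It therefore obeys the field equations at both points. For $\lambda\geq0$ its lowest component is proportional to $(Y\cdot v(y,\bar y'))^{2\lambda}/(Y^2)^{2\lambda+1}$, the flat two-point function of Weyl tensors. The case $\lambda<0$ is similar. The image propagator follows from $z'\to-z'$ and $y'\leftrightarrow\bar y'$.

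First put both points on the boundary. Then $(y,\bar y):=-2Y\cdot v(y,\bar y)/Y^2$ is a symmetric bilinear form. Take field 1 direct and field 2 image, and reverse the signs of $\bar y,\bar y'$ for field 2 as prescribed by (3.1). The two exponents are

$$
\begin{aligned}
&(y,\bar y)-(y',\bar y')+w_1(y,\bar y')-w_1^{-1}(\bar y,y'),\\
-&(y,\bar y)+(y',\bar y')+w_2(y,y')-w_2^{-1}(\bar y,\bar y').
\end{aligned}
$$

Their sum factorises:

$$
\Big(w_2\,y-\frac{\bar y}{w_1},\;\;y'+\frac{w_1}{w_2}\,\bar y'\Big). \tag{A.2}
$$

The correlator depends on $y',\bar y'$ through a single linear combination. It is therefore totally symmetric in all primed spinor indices, so only the spin-$s$ component of $\hat J(x')$ appears. The other mixed term follows by exchanging the two fields.

Now let $x$ be in the bulk. Each component of $\hat J(x')$ of boundary spin $\ell<s$ is a boundary primary of dimension $s+2$. The mixed contraction is covariant under the AdS isometries by itself, so we may send $x'$ to infinity. Translations and scaling then make the flat-frame correlator independent of $x$. It vanishes at $z=0$, and hence everywhere.

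Finally, at $z'=0$ the operator (3.2) reduces to a rotation-invariant algebraic map. So $J(x')$ also has only a spin-$s$ component, and $J_{z\epsilon\cdots\epsilon}=0$.

## B Sum over spins

Take $s\geq2$, since the sum is empty for $s=1$. In this appendix $\lambda$ and $\mu$ run over integers with the parity of $s$. Summing (4.7) gives $b_s=64\,T_s/\pi^2s(4s^2-1)$, where

$$
T_s=\sum_{|\mu|\le s}r_{|\mu|},\qquad r_\mu=\sum_{\mu<\lambda<s}\frac{(s+\mu)!\,(s-\mu)!}{(s+\lambda-1)!\,(s-\lambda-1)!}. \tag{B.1}
$$

Let $m=s+\mu$ and $\tau_n(m)=\sum_{k\ge m}\binom nk$. Pascal's rule gives

$$
r_\mu=\frac{m!\,(2s-m)!}{(2s-2)!}\,\tau_{2s-3}(m).
$$

Four further applications of the rule give

$$
16\,\tau_{2s-3}(m)=\tau_{2s+1}(m+1)-8\tbinom{2s-3}{m-1}-4\tbinom{2s-2}{m-1}-2\tbinom{2s-1}{m-1}+\tbinom{2s}{m}.
$$

The remaining tail is an incomplete beta function:

$$
\frac{m!\,(2s-m)!}{(2s+1)!}\,\tau_{2s+1}(m+1)=\beta_\mu:=\int_0^1dx\,(1-x)^{s+\mu}(1+x)^{s-\mu}.
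$$

Therefore

$$
r_\mu=\frac{s(4s^2-1)}8\,\beta_\mu-\frac{s^2-\mu^2}2+\frac{\mu(s^2-\mu^2)}{4(s-1)}-\frac{(2s-1)\mu}8 . \tag{B.2}
$$

The sum of the $\beta_{|\mu|}$ is geometric under the integral sign. It equals

$$
\int_0^1\frac{dx}{2x}\Big[(1\pm x^2)(1-x^2)^s-(1-x)^{2s+2}\Big],
$$

with the upper sign for even $s$ and the lower sign for odd $s$. This is evaluated using $\int_0^1dx\,[1-(1-x)^n]/x=\sum_{k=1}^n1/k$. The required sums are:

| Summand | $s$ even | $s$ odd |
|---|---|---|
| $\beta_{\lvert\mu\rvert}$ | $\frac{\mathcal H_s}4+\frac1{2(2s+1)}+\frac1{2(s+1)}$ | $\frac{\mathcal H_s}4+\frac1{2(2s+1)}$ |
| $s^2-\mu^2$ | $\frac23s(s^2-1)$ | $\frac23s(s^2-1)$ |
| $\lvert\mu\rvert(s^2-\mu^2)$ | $\frac14s^2(s^2-4)$ | $\frac14(s^2-1)^2$ |
| $\lvert\mu\rvert$ | $\frac12s(s+2)$ | $\frac12(s+1)^2$ |

Combining them as in (B.2) gives

$$
T_s=\frac{s(4s^2-1)}{96}\,\big(3\mathcal H_s+R_s\big),
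$$

with $R_s$ as in (4.10). This proves (4.9). For example, at $s=4$ only $s_1=s_2=1$ contributes, and both sides equal $24/5$.
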